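# A short proof, and the exact range of validity, of the LLV theorem for isolated symplectic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Looijenga–Lunts–Verbitsky (LLV) structure theorem for the intersection cohomology of a primitive symplectic variety with isolated singularities. Beyond classical mixed Hodge theory, it uses only Steenbrink vanishing and local deformation theory. It needs no hypothesis on $b_2$. We also show that the published form of the theorem, which uses all of $IH^2(X)$, holds if and only if $H^2(X)=IH^2(X)$, and we give a fourfold for which it fails.

## 1. Introduction

A *primitive symplectic variety* is a normal compact Kähler variety $X$ with $H^1(\mathcal O_X)=0$ whose regular locus has a unique holomorphic 2-form $\sigma$ up to scale. This form is required to be symplectic and to extend to resolutions. Throughout, $X$ is such a variety, of dimension $d=2n$, with isolated singularities.

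Put $V=H^2(X,\mathbb Q)$ and $M=IH^*(X,\mathbb Q)$. The space $V$ carries the Beauville–Bogomolov–Fujiki form $(\ ,\ )$, of signature $(3,b_2-3)$. Each $a\in V$ acts on $M$ by a cup product operator $L_a$. Let $h$ act on $IH^k$ by $k-d$. We call $a$ *Lefschetz* if it satisfies hard Lefschetz on $M$, that is, if there is an $\mathfrak{sl}_2$-triple $(L_a,h,\Lambda_a)$. Let $\mathfrak g\subset\mathfrak{gl}(M)$ be generated by these triples.

Let $\widetilde V=V\oplus\mathfrak h$, where $\mathfrak h$ is a hyperbolic plane with isotropic basis $e,f$ and $(e,f)=1$. Identify $\bigwedge^2\widetilde V$ with $\mathfrak{so}(\widetilde V)$ by $(u\wedge v)(w)=(v,w)u-(u,w)v$.

**Theorem 1.** *There is an isomorphism $\rho:\mathfrak{so}(\widetilde V)\to\mathfrak g$ over $\mathbb Q$ with $\rho(e\wedge a)=L_a$ and $\rho(2e\wedge f)=h$. In particular $\mathfrak g_{\mathbb R}\cong\mathfrak{so}(4,b_2-2)$. A class $a\in V$ is Lefschetz if and only if $(a,a)\ne0$. Moreover,*
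$$\rho\Big(\frac{2\,\sigma\wedge\bar\sigma}{(\sigma,\bar\sigma)}\Big)\ \text{ acts on } IH^{p,q}(X) \text{ by } p-q. \tag{1}$$
*Thus the Hodge structure on $M$ is determined by the one in degree two and the action of $\mathfrak g$.*

### Previous results

For smooth $X$ this is due to Looijenga–Lunts [LL] and Verbitsky [V], who use hyperkähler metrics. See [Bo] for an exposition.

The singular case was treated by Tighe [T1]. He defines $L_\alpha$ for every $\alpha\in IH^2(X,\mathbb Q)\supset V$ and extends the quadratic form to a form $Q_X$ on $IH^2$. Let $\mathfrak G\supset\mathfrak g$ be generated by the triples of all Lefschetz classes in $IH^2$, and let $B_2=\dim IH^2$. His main theorem [T1, Theorem 1.1] asserts, for $b_2\ge5$, that
$$\mathfrak G\cong\mathfrak{so}\big((IH^2(X,\mathbb Q),Q_X)\oplus\mathfrak h\big),\qquad \mathfrak G_{\mathbb R}\cong\mathfrak{so}(4,B_2-2), \tag{2}$$
together with the statement about Hodge structures.

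If $H^2=IH^2$, then $\mathfrak G=\mathfrak g$, and Theorem 1 gives all of these assertions. This covers, for example, every projective $\mathbb Q$-factorial $X$ (see §5.2). **In all remaining cases the printed statement is false.**

**Theorem 2.** *If $b_2\geq5$ and $H^2(X,\mathbb Q)\neq IH^2(X,\mathbb Q)$, then $\mathfrak G_{\mathbb R}\not\cong\mathfrak{so}(4,B_2-2)$. Such $X$ exist in dimension four.*

So Theorem 1 proves Tighe's theorem in every case in which it is true, and gives a corrected statement in the others.

### What is new

Theorem 2, the removal of the bound on $b_2$, and the proof of Theorem 1 are new. That proof occupies §§3–4.

The proof in [T1] uses the finite-index monodromy theorem from the global moduli theory of [BL], Borel density, $\mathbb Q$-factorial terminalizations and their semismallness, Verbitsky's $\mathfrak{so}(4,1)$ relations, and an action by derivations. Our proof of Theorem 1 uses none of these. It does not even use hard Lefschetz for a Kähler class on $X$.

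The main point is that $a\mapsto(a,a)\Lambda_a$ is *linear*. This is usually deduced from the structure theorem. We prove it first, from local Torelli, and the structure theorem then follows from the Jacobi identity.

The two commuting $\mathfrak{sl}_2$-triples attached to $\sigma$ and $\bar\sigma$ go back to Fujiki [F2] and are central in [T1]. Spreading identities by Zariski density is an idea of [LL, V]. Proposition 4 is [T1, Theorem 1.2], and [T2, Theorem 6.1] is a Hodge-module version for arbitrary symplectic singularities. We prove Proposition 4 in full. From [T1, §3] we take the idea of combining Steenbrink vanishing with the vanishing of $\sigma$ on the exceptional divisor. No result of [T1] or [T2] is assumed.

## 2. Standard facts

Let $\Sigma$ be the singular set and $U=X\setminus\Sigma$. Let $\pi:Y\to X$ be a projective log resolution that is an isomorphism over $U$, with reduced exceptional divisor $E$. Then $Y$ is compact Kähler. Put
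$$\mathcal A^p=\Omega^p_Y(\log E)(-E),\qquad \mathcal B^p=\Omega^p_Y(\log E).$$

**(S1) Intersection cohomology** [GM, St1]. There are natural $H^*(X)$-linear morphisms of mixed Hodge structures
$$H^k_c(U)\xrightarrow{\ \iota\ }IH^k(X)\xrightarrow{\ r\ }H^k(U).$$
The map $\iota$ is bijective for $k>d$ and surjective for $k=d$. The map $r$ is bijective for $k<d$ and injective for $k=d$. The group $IH^k$ is pure of weight $k$, and the action of $H^2(X)$ respects Hodge types. Poincaré duality gives $\dim IH^{p,q}=\dim IH^{d-p,d-q}$.

**(S2) Logarithmic forms** [D, F1]. We have
$$F^pH^k_c(U)=\mathbb H^k(Y,\mathcal A^{\ge p}),\qquad F^pH^k(U)=\mathbb H^k(Y,\mathcal B^{\ge p}),$$
with graded pieces $H^{k-p}(Y,\mathcal A^p)$ and $H^{k-p}(Y,\mathcal B^p)$. Cup product is induced by wedge product. For open $N\subset Y$, we have $\mathbb H^k(N,\mathcal B^\bullet)=H^k(N\setminus E,\mathbb C)$.

**(S3) Steenbrink vanishing** [St2]. We have $R^q\pi_*\mathcal A^p=0$ for $p+q>d$. This statement is local, and it applies here because isolated singularities are algebraizable.

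**(S4) Deformations** [BL, §§2–5 and Corollary 1.3]. The group $H^2(X)$ is a Hodge substructure of $H^2(Y)$ containing $\sigma$. Small locally trivial deformations of $X$ are primitive symplectic, and the quadratic form is constant in such families. Their periods $[\sigma_t]$ fill a neighbourhood of $[\sigma]$ in the quadric of isotropic lines in $V_{\mathbb C}$ (local Torelli, [BL, Proposition 5.5]). Locally trivial families are topologically locally trivial over the base [AV, Proposition 5.1].

In §5 only, we also use that $X$ has a projective locally trivial deformation, and the Fujiki relation $\int_Xa^d=c\,(a,a)^n$.

The class of $\sigma$ comes from $X$, so it vanishes on each component of $E$. These components are compact Kähler, so the form $\sigma$ itself restricts to zero on them. Equivalently,
$$\sigma\in H^0(Y,\mathcal A^2). \tag{3}$$

## 3. Hard Lefschetz for the symplectic form

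For a sheaf or bounded complex $\mathcal F$ on $Y$, write
$$\mathcal R^q(\mathcal F)=\varinjlim_{N\supset E}\mathbb H^q(N,\mathcal F)=\bigoplus_{x\in\Sigma}(R^q\pi_*\mathcal F)_x,$$
where $N$ runs over open neighbourhoods of $E$. There is an exact sequence
$$\mathcal R^{q-1}(\mathcal F)\to H^q_c(U,\mathcal F)\to H^q(Y,\mathcal F)\to\mathcal R^q(\mathcal F). \tag{4}$$

**Lemma 3.** *Let $p+q<d$.*

(a) *For every open $N\supset E$, the restriction $H^q(N,\mathcal B^p)\to H^q(N\setminus E,\Omega^p)$ is injective.*

(b) *If also $q>p$, then $\mathcal R^q(\mathcal B^p)=0$.*

*Proof.* (a) Let $N_0\subset N$ be the preimage of a Stein neighbourhood of $\Sigma$. By (S3), $H^j(N_0,\mathcal A^{d-p})=0$ for all $j\ge d-q$. Serre duality gives $H^q_c(N_0,\mathcal B^p)=0$. The kernel in question is the image of $H^q_E(N,\mathcal B^p)\to H^q(N,\mathcal B^p)$. Since $E$ is compact, this map factors through $H^q_c(N_0,\mathcal B^p)$.

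(b) Here $p<n$. By (3), wedging with $\sigma^{n-p}$ maps $\mathcal B^p$ to $\mathcal A^{d-p}$, and this map is an isomorphism off $E$. By (a), it embeds $\mathcal R^q(\mathcal B^p)$ in $\mathcal R^q(\mathcal A^{d-p})$, which vanishes by (S3). ∎

**Proposition 4.** *For $p<n$ and all $q$, the map $L_\sigma^{n-p}:IH^{p,q}\to IH^{d-p,q}$ is bijective.*

*Proof.* By Poincaré duality, $\sum_q\dim IH^{p,q}=\sum_q\dim IH^{d-p,q}$. So it suffices to prove injectivity for all $q$. By (S1) and (S2) there are maps
$$H^q_c(U,\Omega^p)\to H^q(Y,\mathcal A^p)\xrightarrow{\ \iota\ } IH^{p,q}\xrightarrow{\ r\ } H^q(Y,\mathcal B^p)\to H^q(U,\Omega^p),$$
all compatible with multiplication by $\sigma$. On the two outer groups $\sigma^{n-p}$ is bijective, since it is an isomorphism $\Omega^p_U\to\Omega_U^{d-p}$. Suppose $x\in IH^{p,q}$ and $L_\sigma^{n-p}x=0$.

If $p+q<d$, then $IH^{p,q}$ injects into $H^q(U,\Omega^p)$ by (S1) and Lemma 3(a). Hence $x=0$.

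If $p+q\ge d$, we claim that $x$ comes from some $\eta\in H^q_c(U,\Omega^p)$. For $p+q>d$ this follows from (S1), (S3) and (4). For $p+q=d$, consider the exact sequence
$$\mathcal R^{d-1}(\mathcal B^{<p})\to\mathcal R^d(\mathcal B^{\geq p})\to\mathcal R^d(\mathcal B^\bullet)=\varinjlim H^d(N\setminus E,\mathbb C).$$
The first group vanishes, because $\mathcal R^{d-1-i}(\mathcal B^i)=0$ for $i<p$ by Lemma 3(b). The class $r(x)\in\mathbb H^d(Y,\mathcal B^{\geq p})$ vanishes in the last group, because it comes from $H^d_c(U)$. It therefore vanishes in the middle group, and so in $\mathcal R^q(\mathcal B^p)$. By (4), its image in $H^q(Y,\mathcal B^p)$ comes from some $\eta\in H^q_c(U,\Omega^p)$. As $r$ is injective in degree $d$, $\eta$ maps to $x$. This proves the claim.

Now $q\ge d-p\ge p+2$, so $\mathcal R^{q-1}(\mathcal A^{d-p})=0$ by (S3). By (4), the map
$$H^q_c(U,\Omega^{d-p})\to H^q(Y,\mathcal A^{d-p})=IH^{d-p,q}$$
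is injective. It sends $\sigma^{n-p}\eta$ to $L_\sigma^{n-p}x=0$. Hence $\eta=0$ and $x=0$. ∎

## 4. Proof of Theorem 1

### Step 1. One plane

Scale $\sigma$ so that $(\sigma,\bar\sigma)=\frac12$. Let $h'$ and $h''$ act on $IH^{p,q}$ by $p-n$ and $q-n$, so that $h=h'+h''$. Proposition 4 and its complex conjugate give $\mathfrak{sl}_2$-triples
$$(L_\sigma,h',\Lambda')\quad\text{and}\quad(L_{\bar\sigma},h'',\Lambda'').$$

An operator commuting with the first two members of a triple commutes with the third, since it is a highest weight vector of weight zero in $\operatorname{End}(M_{\mathbb C})$. Thus $L_{\bar\sigma}$ and $h''$ commute with the first triple. By the same remark, the first triple commutes with $\Lambda''$.

Let $\Pi\subset V_{\mathbb R}$ be the plane of classes $a=z\sigma+\bar z\bar\sigma$, $z\in\mathbb C$. Since the two triples commute, every nonzero $a\in\Pi$ is Lefschetz, with $\Lambda_a=z^{-1}\Lambda'+\bar z^{-1}\Lambda''$. As $(a,a)=|z|^2$, we get
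$$(a,a)\Lambda_a=\bar z\Lambda'+z\Lambda''. \tag{5}$$
These operators commute with one another and depend $\mathbb R$-linearly on $a\in\Pi$.

### Step 2. Linearity

The Lefschetz classes form a Zariski open subset of $V_{\mathbb C}$, nonempty by Step 1. On it, $\Lambda_a$ is the unique solution of degree $-2$ of the linear equation $[L_a,\Lambda]=h$. Hence
$$K_a:=(a,a)\Lambda_a$$
is a rational function of $a$, defined over $\mathbb Q$.

The operators $L_a$ and $h$ are topological. So by (S4), Step 1 applies to every real plane near $\Pi$. The pairs spanning such planes form a nonempty open subset of $V_{\mathbb R}\times V_{\mathbb R}$, on which
$$K_{a+b}=K_a+K_b,\qquad [K_a,K_b]=0.$$
These are therefore identities of rational functions. Differentiating the first in $a$ shows that $K$ has constant derivative. Being additive, $K$ is linear. We have obtained linear maps $L,K:V\to\mathfrak{gl}(M)$ such that, for all $a,b\in V$,
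$$\begin{gathered}[L_a,L_b]=[K_a,K_b]=0,\qquad [L_a,K_a]=(a,a)h,\\ [h,L_a]=2L_a,\qquad[h,K_a]=-2K_a.\end{gathered} \tag{6}$$

### Step 3. The relations (6) present $\mathfrak{so}(\widetilde V)$

Let $\mathfrak u$ be the Lie algebra generated by symbols $h,L_a,K_a$, linear in $a$, subject to (6). In $\mathfrak{so}(\widetilde V)$ the elements $2e\wedge f$, $e\wedge a$ and $2a\wedge f$ satisfy (6), and
$$[e\wedge a,\,2b\wedge f]=(a,b)\,2e\wedge f+2a\wedge b. \tag{7}$$
So there is a surjection $\mathfrak u\to\mathfrak{so}(\widetilde V)$.

In $\mathfrak u$, the element $R_{ab}=[L_a,K_b]-(a,b)h$ is alternating in $a,b$. Consider $[[L_a,K_b],L_c]$ modulo the subspace $L_V$. It is alternating in $a,b$, and it is symmetric in $a,c$ by the Jacobi identity. A trilinear map with these two symmetries vanishes, because the two transpositions are conjugate in $S_3$. Hence $[R_{ab},L_c]\in L_V$.

In the same way, $[[L_a,K_b],K_c]$ modulo $K_V$ is alternating in $a,b$ and symmetric in $b,c$. Hence $[R_{ab},K_c]\in K_V$. Also $[h,R_{ab}]=0$.

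The span of $h$ and all $L_a,K_a,R_{ab}$ is thus stable under brackets with the generators, so it equals $\mathfrak u$. Therefore
$$\dim\mathfrak u\le1+2b_2+\binom{b_2}2=\dim\mathfrak{so}(\widetilde V),$$
and $\mathfrak u\cong\mathfrak{so}(\widetilde V)$.

### Step 4. Conclusion

We obtain a nonzero representation $\rho:\mathfrak{so}(\widetilde V)\to\mathfrak{gl}(M)$. It is faithful, since $\dim\widetilde V\ge5$ makes $\mathfrak{so}(\widetilde V)$ simple.

If $(a,a)\ne0$, then (6) shows that $a$ is Lefschetz with $\Lambda_a=K_a/(a,a)$. An isotropic Lefschetz class would be a nonzero $a$ with $K_a=0$, contradicting faithfulness. Since the non-isotropic classes span $V$, the image of $\rho$ is $\mathfrak g$.

Finally, (5) gives $K_{\bar\sigma}=\Lambda'$ and $K_\sigma=\Lambda''$. By (7),
$$h'-h''=[L_\sigma,K_{\bar\sigma}]-[L_{\bar\sigma},K_\sigma]=\rho(4\,\sigma\wedge\bar\sigma).$$
This is (1), and Theorem 1 is proved. ∎

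## 5. Why $H^2$ cannot be replaced by $IH^2$

Nothing in this section is used in the proof of Theorem 1.

### 5.1. A counterexample to (2)

Let $S\to\mathbb P^2$ be a K3 double plane and $Z=S^{[2]}$. The fibres of the double cover form a plane $P\subset Z$. Let $\lambda$ be the nef and big class on $Z$ induced by $\mathcal O_{\mathbb P^2}(1)$, and let $2\delta$ be the Hilbert–Chow exceptional divisor.

The tautological bundles of $\mathcal O_S$ and $\mathcal O_S(1)$ have determinants $-\delta$ and $\lambda-\delta$. On $P$ they restrict to $\mathcal O\oplus\mathcal O(-3)$ and $\mathcal O(1)\oplus\mathcal O(-2)$. So the class $\lambda+2(\lambda-\delta)$ is trivial on $P$.

This class is positive on every curve not contained in $P$. Indeed, $\lambda$ is nef, $\lambda-\delta$ is globally generated off $P$, and $m\lambda-\delta$ is ample for $m\gg0$. By the basepoint-free theorem, a multiple of the class defines a birational morphism $Z\to X$ contracting exactly $P$. The variety $X$ is projective and primitive symplectic, with one singular point and $b_2(X)=22$.

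The nonzero Betti numbers of $Z$ are $1,23,276,23,1$, and $[P]^2=3$. By (S1) and the Gysin sequence, the nonzero groups $IH^k(X)$, in degrees $0,2,4,6,8$, have dimensions
$$1,\ 23,\ 275,\ 23,\ 1.$$
Their sum is $323$.

If (2) held, $M_{\mathbb C}$ would be a representation of $\mathfrak{so}_{25}$, with $h\in\mathfrak{so}_{25}$. By Weyl's dimension formula, the only nontrivial irreducible representations of dimension at most $323$ are $T=\mathbb C^{25}$ and $\bigwedge^2T$, of dimension $300$. (The next has dimension $324$.) The top eigenvalue $4$ of $h$ is simple. So, up to trivial summands, $M_{\mathbb C}$ is $T$ or $\bigwedge^2T$.

The first is impossible, since $h$ has rank $48$. In the second case, $0$ is an eigenvalue of $h$ on $T$, so all its eigenvalues on $T$ occur on $\bigwedge^2T$ and are even integers. Simplicity of the top eigenvalue then forces them to be $2,2,-2,-2$ and $21$ zeros. This gives $\dim IH^2=42$, a contradiction.

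This argument does not depend on how $L_\alpha$ is defined for $\alpha\notin H^2(X)$.

### 5.2. Proof of Theorem 2

In [T1, §2.3], $L_\alpha$ is defined by lifting $\alpha$ to a resolution, taking the cup product there, and projecting to the summand $IC_X$ in the decomposition theorem. We use three immediate properties:

- $L_\alpha$ is linear in $\alpha$;
- it is the usual operator for $\alpha\in H^2(X)$;
- $\iota$ and $r$ intertwine it with cup product by $r(\alpha)$.

Assume $H^2\ne IH^2$. Then $n\ge2$, since symplectic surface singularities are quotient singularities. So $IH^2(X)=H^2(U)$.

For $\alpha\in H^2(U)$, the class $\alpha^n=r(L_\alpha^n1)$ has a lift $u\in H^d_c(U)$, and any lift satisfies $\iota(u)=L^n_\alpha1$. Thus the polynomial
$$\Phi(\alpha):=\int_X L_\alpha^d1=\int_Uu\,\alpha^n=\int_U u^2$$
is a topological invariant. We show that $\mathfrak G_{\mathbb R}\cong\mathfrak{so}(4,B_2-2)$ would make $\Phi$ the $n$-th power of a complex quadratic form, and then that it is not such a power.

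**Step 1. The consequence of (2).** Suppose $\mathfrak G_{\mathbb R}=\mathfrak{so}(T)$, with $T$ of signature $(4,B_2-2)$. By Theorem 1 and $b_2\ge5$, the element $h$ lies in a standard subalgebra $\mathfrak{so}(4,3)\subset\mathfrak g_{\mathbb R}$.

The positive weight spaces of this split subalgebra span an isotropic subspace of $T$. So $T$ has at most eight nonzero weights, counted with multiplicity. Up to trivial summands, it is therefore the standard or the spin representation of $\mathfrak{so}(4,3)$. Write $T_j$ and $\mathfrak G_j$ for the eigenspaces of $h$ on $T$ and $\mathfrak G_{\mathbb R}$.

- In the standard case, $\mathfrak G_2\cong T_0$ has dimension $B_2$, and $\mathfrak{so}(T_0)\subset\mathfrak G_0$.
- In the spin case there are no trivial summands, since $\mathfrak G$ has only even degrees. So $B_2=6$, $\dim T_1=4$, $\mathfrak G_2=\bigwedge^2T_1$, and $\mathfrak{sl}(T_1)\cong\mathfrak{so}(3,3)$ lies in $\mathfrak G_0$.

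In both cases $\dim\mathfrak G_2=B_2$, and a semisimple subalgebra of $\mathfrak G_0$ acts on $\mathfrak G_2$ as the full orthogonal algebra of a nondegenerate form $Q$.

The Lefschetz classes span $IH^2$, and $L_\alpha1=\alpha$. So $\alpha\mapsto L_\alpha$ identifies $IH^2(X,\mathbb R)$ with $\mathfrak G_2$. The semisimple subalgebra kills the lines $IH^0$ and $IH^{2d}$, so it preserves $\Phi$. Hence $\Phi$ is a multiple of $Q^n$.

**Step 2. A small modification.** By (S4) we may now assume that $X$ is projective. Since $H^2(U)$ is pure, it is a quotient of $H^2(Y)$. By the Lefschetz $(1,1)$ theorem, $H^2(Y)$ is spanned by $H^2(X)$ and divisor classes. As $H^2(X)\neq H^2(U)$, some Weil divisor $D$ on $X$ is not $\mathbb Q$-Cartier.

Symplectic singularities are canonical. So by [BCHM] there are small projective birational morphisms $Z^\pm\to X$, isomorphisms over $U$, with $Z^\pm$ normal and $\pm D$ relatively ample and $\mathbb Q$-Cartier on $Z^\pm$.

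One of these morphisms has a fibre of dimension at least $n$ (compare [KMM, Lemma 5-1-17]). Otherwise $U$ would have complement of codimension at least two in the normalization of its closure in $Z^+\times_XZ^-$. The two pullbacks of $D$ would then agree, and would be both nef and antinef over $X$. This would force $Z^+=X$, making $D$ $\mathbb Q$-Cartier.

Changing the sign of $D$ if necessary, we may assume that $Z=Z^+$ contains an $n$-dimensional subvariety $G$ lying over a point of $\Sigma$.

Since $Z\to X$ is small, $Z$ is primitive symplectic. Its singularities are isolated, by the following argument in the style of [K]. Suppose $C$ is a positive-dimensional component of $Z_{\rm sing}$. In the functorial resolution of $Z$, let $C'$ be a component of the preimage of $C$ that dominates $C$. It lies over a point of $X$, so $\sigma|_{C'_{\rm reg}}=0$, as in (3).

Take a local holomorphic function $g$ on $Z$ that is nonconstant on $C$. Its Hamiltonian vector field extends across the singularities by normality. Its flow preserves $C$ and lifts to the resolution, so the lifted field $\xi$ is tangent to $C'$. Then $dg=\xi\lrcorner\,\sigma$ vanishes on $C'_{\rm reg}$, a contradiction.

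**Step 3. Computing $\Phi$.** Let $\omega\in H^2(X)=H^2_c(U)$ be ample, and let $\alpha=c_1(D)\in H^2(Z)$. Lift $\alpha^n|_U$ to $u\in H^d_c(U,\mathbb Q)$ and put
$$v=\alpha^n-u\in H^d(Z,\mathbb Q).$$
Since $v|_U=0$, the class $v$ annihilates every class coming from $H^*_c(U)$. In particular $\omega v=0$. For $\beta=s\omega+t\alpha$, the class $\beta^n-t^nv$ comes from a compactly supported lift of $\beta^n|_U$. Therefore
$$\int_Z\beta^d-\Phi(\beta)=t^d\int_Zv^2. \tag{8}$$

We claim that $\int_Zv^2\ne0$. For a projective variety, the kernel of $H^d\to IH^d$ is $W_{d-1}H^d$ [W]. Applied to $H^d(X)=H^d_c(U)$, this shows that $u$, and hence $v$, has type $(n,n)$ modulo $W_{d-1}$. Also $\int_Gv=\int_G\alpha^n>0$, so $v\notin W_{d-1}$. Thus $v$ defines a nonzero real class in $IH^{n,n}(Z)$ killed by $L_\omega$.

Since $\int_Z\omega^d>0$, the Fujiki relation and Theorem 1 show that $\omega$ is Lefschetz on $Z$. Hence the spaces
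$$\ker L_{\omega+\varepsilon\alpha}\cap IH^{n,n}(Z)_{\mathbb R}$$
vary continuously for small $\varepsilon\geq0$, and the intersection form is nondegenerate on them. For small rational $\varepsilon>0$ the class $\omega+\varepsilon\alpha$ is ample, so this form is definite by the Hodge–Riemann relations [Sa]. It is therefore definite at $\varepsilon=0$, which proves the claim.

By the Fujiki relation, $\int_Z\beta^d=Q_1(s,t)^n$ for a complex quadratic form $Q_1$. If also $\Phi(\beta)=Q_2(s,t)^n$, then (8) gives
$$\prod_{\zeta^n=1}(Q_1-\zeta Q_2)=c\,t^{2n},\qquad c\ne0.$$
Every factor is then a multiple of $t^2$. Since $n\ge2$, so is $Q_1$, contradicting $\int_Z\omega^d>0$. Together with §5.1, this proves Theorem 2. ∎

**Remark.** Let $X$ be projective with $n\geq2$, and let $Z\to X$ be a small $\mathbb Q$-factorialization. The arguments of Step 2 show that $Z$ has isolated singularities and that $H^2(Z)=IH^2(Z)=IH^2(X)$. By Theorem 1, $\mathfrak{so}(IH^2(X)\oplus\mathfrak h)$ is the LLV algebra of $IH^*(Z)$. In this sense (2) survives. What fails in [T1, §5.2] is the restriction of this action to the summand $IH^*(X)$, which need not be invariant.
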